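\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sll}{\mathrm{sl}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}

\title{Topological and scattering approaches to quantum pumping at finite
frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
A gapped, time-periodic Schr\"odinger operator on the line is cut to length
$L$, attached to two leads and driven at frequency $\eps$. Br\"aunlich, Graf
and Ortelli showed that the charge transported per cycle tends to a Chern
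number if first $\eps\to0$ and then $L\to\infty$. We make the comparison
without taking either limit. The charge given by the exact Floquet scattering
matrix differs from the Chern number by $O(\ep{-2\kappa L}+L\eps^{r-1})$ for
driving of class $C^r$, and by $O(\ep{-2\kappa L}+L\ep{-c/\eps})$ for analytic
driving. Its variance obeys the same bounds. The power of $\eps$ is optimal,
and the joint limit fails in general, even for one channel and analytic
driving.
\end{abstract}

\section{Introduction}
The charge moved by a slow periodic drive can be computed in two ways.
For an infinite insulator Thouless \cite{Th} found it to be a Chern number
$C$. For a finite device between metallic leads B\"uttiker, Pr\^etre and
Thomas \cite{BPT} (see also \cite{B}, and \cite{AEGSS} for a proof) expressed
it through the frozen scattering matrix at the Fermi energy. If the device is
a piece of length $L$ of the insulator, the second quantity tends to the first
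as $L\to\infty$. This was proved by Graf and Ortelli \cite{GO} for one channel
and spatially periodic potentials, and by Br\"aunlich, Graf and Ortelli
\cite{BGO} in general.

That theorem concerns an iterated limit, because the frequency $\eps$ has been
sent to zero before the scattering formula is written down. It leaves open
what a pump of given length does at a given frequency. The usual adiabatic
theorems do not settle the matter. The leads close the gap, the steady state
results from infinitely many cycles, and particles may dwell in the sample for
much longer than a period.

In this article we prove the equivalence at finite $L$ and $\eps$, under the
hypotheses of \cite{BGO}, with the exact Floquet scattering matrix in place of
the frozen one. The charge equals $C$ up to a tunneling term and a term
proportional to $L$, and it is noiseless to the same accuracy. For driving of
class $C^r$ the two approaches thus agree whenever $1\ll L\ll\eps^{1-r}$, and
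for analytic driving up to exponentially large $L$. One would like them to
agree however $L\to\infty$ and $\eps\to0$. We show that this is false, and that
the exponent $1-r$ is the correct one for every number of channels.

The result of \cite{BGO} has been extended to higher dimensions by
Schulz-Baldes and Toniolo \cite{STo}, following \cite{FHA}, again for static
scattering matrices. For closed gapped systems followed over a cycle, the
corrections to the adiabatic charge are known to vanish to all orders
\cite{KS, STe}. In the physics literature, disordered pumps run at a fixed
frequency were found to break down at large sizes and times \cite{GTFA, VLCC},
and \cite{GTFA} proposes on numerical grounds to let the length grow like a
power of the period. The transmission asymmetry of long, spatially periodic
samples is related to the winding of Floquet bands in \cite{ZODD}. We know of
no earlier rigorous bound on the deviation from $C$ for the open system at
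finite $L$ and $\eps$.

Section~\ref{section:2} contains the estimate, Theorem~\ref{thm:1}, and its
optimality, Theorem~\ref{thm:2}. In Section~\ref{section:3} we set up the
scattering problem together with an auxiliary one, and Section~\ref{section:4}
contains the proofs. An appendix constructs potentials with prescribed
transfer matrices.

\section{Main results}\label{section:2}
We first recall the adiabatic setting. On $L^2(\mathbb{R},\mathbb{C}^n)$ let
\begin{equation*}
H(s)=-\frac{d^2}{dx^2}+V(x,s)\,,\qquad
(s\in S^1=\mathbb{R}/2\pi\mathbb{Z})\,,
\end{equation*}
where $V=V^*$ and $s\mapsto V(\cdot,s)\in L^\infty(\mathbb{R},M_n(\mathbb{C}))$
is of class $C^1$. Regularity of $V$ always refers to this map, $C^r$ is a
H\"older class if $r$ is not an integer, and a dot stands for $\partial_s$.
The Fermi energy $\mu>0$ is assumed to satisfy
\begin{equation}\label{eq:gap}
\mu\notin\sigma(H(s))\,,\qquad(s\in S^1)\,.
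\end{equation}
By the Combes--Thomas estimate \cite{CT} there is then $\kappa_0>0$ with
\begin{equation}\label{eq:CT}
|(H(s)-\mu)^{-1}(x,y)|\le c\,\ep{-\kappa_0|x-y|}\,.
\end{equation}
Let $C$ be the Chern number which gives the charge transported by the infinite
system (\cite{BGO}, Theorem~1). Let
$S_L(s)=\bigl(\begin{smallmatrix}R_L&T_L'\\T_L&R_L'\end{smallmatrix}\bigr)$ be
the scattering matrix at energy $\mu$ of the frozen potential
$\one_{[0,L]}V(\cdot,s)$, and $P$ the projection onto the left lead. The
adiabatic scattering formula is
\begin{equation}\label{eq:bpt}
\langle Q_{BPT}\rangle_L=\frac{1}{2\pi\I}\oint\tr(P\dot S_LS_L^*)\,ds\,.
\end{equation}
We use the following part of \cite{BGO}, Theorem~2: the limit
$R(s)=\lim_{L\to\infty}R_L(s)$ exists, is unitary, and
\begin{equation}\label{eq:bgo}
\text{the winding number of $\det R$ equals $C$.}
\end{equation}

Now let the truncated potential be driven, $s=\eps t$. A function
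$\ep{-\I Et}u(x,\eps t)$, with $u(x)\in\hh=L^2(S^1,ds/2\pi;\mathbb{C}^n)$, solves
the time-dependent Schr\"odinger equation if
\begin{equation}\label{eq:floquet}
-u''+(\one_{[0,L]}V-D)u=0\,,\qquad D=E+\I\eps\partial_s\,.
\end{equation}
The energy $D$ equals $E+m\eps$ on the Fourier mode $\ep{-\I ms}\mathbb{C}^n$,
whose projection we call $\Pi_m$. The modes with $D>0$ are the open channels
and span $\hh_+\subset\hh$. Set $k=\sqrt D$, with $\im k\ge0$. We require the
closed channels of $u$ to decay in the leads. The open ones have the form
\begin{equation}\label{eq:amp}
\begin{cases}
k^{-1/2}(\ep{\I kx}a_1+\ep{-\I kx}b_1)\,,&(x\le0)\,,\\
k^{-1/2}(\ep{\I k(L-x)}a_2+\ep{-\I k(L-x)}b_2)\,,&(x\ge L)\,.
\end{cases}
\end{equation}
As shown in Section~\ref{section:3}, for a.e.\ $E$ the incoming and outgoing
amplitudes $a,b\in\hh_+^2$ are related by a unitary operator, the Floquet
scattering matrix:
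\begin{equation*}
b=\mathcal{S}a\,,\qquad
\mathcal{S}=\begin{pmatrix}\mathcal{R}&\mathcal{T}'\\
\mathcal{T}&\mathcal{R}'\end{pmatrix}\,.
\end{equation*}
The incoming Fermi sea is $\rho=\one(D<\mu)$. It has finite rank on $\hh_+^2$,
and so does
\begin{equation*}
X=\rho-\mathcal{S}\rho\mathcal{S}^*\,.
\end{equation*}
The mean and the variance, per cycle, of the charge transported from left to
right in the steady state are \cite{MB1, MB2}
\begin{align}
\langle Q\rangle_{L,\eps}&=\frac1\eps\int_0^\eps\Tr(PX)\,dE
=\frac1\eps\int_0^\eps\bigl(\|\mathcal{T}\rho\|_2^2
-\|\mathcal{T}'\rho\|_2^2\bigr)\,dE\,,\label{eq:Q}\\
\langle\langle Q^2\rangle\rangle_{L,\eps}
&=\frac1\eps\int_0^\eps\|PXP^\perp\|_2^2\,dE\,,\label{eq:var}
\end{align}
where $P^\perp=1-P$ and $\|\cdot\|_p$ are the Schatten norms. These formulae
involve no expansion in $\eps$. We take them as definitions, as is done with
(\ref{eq:bpt}) in \cite{BGO}. By counting channels, both are bounded in modulus
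by $2n\mu/\eps$.

\begin{thm}\label{thm:1}
Assume (\ref{eq:gap}) and let $0<\kappa<\kappa_0$.
\begin{enumerate}
\item[(i)] There is $c$ such that for all $L\ge1$ and $0<\eps\le1$
\begin{equation}\label{eq:main}
|\langle Q\rangle_{L,\eps}-C|+\langle\langle Q^2\rangle\rangle_{L,\eps}
\le c\bigl(\ep{-2\kappa L}+L\,\omega(\eps)\bigr)\,.
\end{equation}
Here $\omega(\eps)=\eps^{r-1}$ if $V$ is of class $C^r$, $r\ge1$, and one may
take $\omega(\eps)=o(\eps^{r-1})$ if $r$ is an integer. If $V$ is analytic,
$\omega(\eps)=\ep{-c'/\eps}$ for some $c'>0$.
\item[(ii)] For each $L\ge1$,
$\lim_{\eps\to0}\langle Q\rangle_{L,\eps}=\langle Q_{BPT}\rangle_L$.
\end{enumerate}
\end{thm}

Letting $\eps\to0$ in the case $r=1$ gives back the equivalence of \cite{BGO},
with the rate $\langle Q_{BPT}\rangle_L=C+O(\ep{-2\kappa L})$. The next result
shows that the exponents in (\ref{eq:main}) are optimal. We write $A\asymp B$
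if $A/B$ is bounded above and below by positive constants.

\begin{thm}\label{thm:2}
Let $n\ge1$ and $\mu>0$. Each of the following holds for some potential
satisfying (\ref{eq:gap}) and having $C=0$.
\begin{enumerate}
\item[(i)] Given $r\ge1$, $0<\lambda<r$ and $\beta>0$: $V$ is of class $C^r$
and, along sequences $\eps_j\to0$, $L_j\asymp\eps_j^{-\lambda}$,
\begin{equation*}
\langle Q\rangle_{L_j,\eps_j}\ge L_j\,\eps_j^{\,r-1+\beta}\,.
\end{equation*}
\item[(ii)] $V$ is analytic and $\langle Q\rangle_{L_j,\eps_j}\to\infty$ along
sequences $\eps_j\to0$, $L_j\to\infty$ with $L_j\le\ep{c/\eps_j}$.
\item[(iii)] Given $\kappa_0>0$: $V$ is analytic, (\ref{eq:CT}) holds, and
$|\langle Q_{BPT}\rangle_L|\asymp\ep{-2\kappa_0L}$ for large $L$.
\end{enumerate}
\end{thm}

Thus, for $L\asymp\eps^{-\lambda}$, the charge tends to $C$ for every $C^r$
pump if $0<\lambda<r-1$, and may diverge if $r-1<\lambda<r$. At $\lambda=r$
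the bound (\ref{eq:main}) meets the trivial one. We do not determine the best
constant $c'$ in the analytic case. Our examples are not periodic in $x$, and
we do not decide whether the factor $L$ is needed for periodic potentials.

The idea of the proof of (\ref{eq:main}) is as follows. The sample conducts at
energies $D$ lying in its bands, and there we have no control of its
resonances. We therefore reset $D$ to $\mu$ outside a window
$|D-\mu|\le\eta$. The resulting auxiliary pump insulates in all channels, and
its charge is an index up to tunneling. On the other hand $X$ is expressed by
the commutator $[\rho,V]$, which is concentrated near $D=\mu$, where the two
pumps agree. The remainder is estimated by the number of states in the sample,
which after averaging over $E$ is insensitive to resonances. The steps are
collected in a lemma, in which $X$ is extended by zero to $\hh^2$.

\begin{lm}\label{mainlm}
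Fix a sufficiently small $\eta>0$. For small $\eps$, all $L\ge1$ and all $E$
there are trace class operators $\tilde X$ on $\hh^2$, with
$\|\tilde X\|\le1$, such that
\begin{enumerate}
\item[(i)] $|\Tr(P\tilde X)-C|+\|P\tilde XP^\perp\|_2^2\le c\,\ep{-2\kappa L}$;
\item[(ii)] $\eps^{-1}\int_0^\eps\|X-\tilde X\|_1\,dE\le cL\,\omega(\eps)$,
with $\omega$ as in Theorem~\ref{thm:1};
\item[(iii)] $\limsup_{\eps\to0}\,\sup_E
|\Tr(P\tilde X)-\langle Q_{BPT}\rangle_L|\le c_L\,\eta$, with $c_L$
independent of $\eta$.
\end{enumerate}
\end{lm}
Here and below $c$ denotes positive constants independent of $L$, $\eps$
and $E$.

\section{Two scattering problems}\label{section:3}

We start with the actual pump, using the stationary method for time-periodic
potentials \cite{Y}. Let $\mathcal{H}=L^2([0,L],\hh)$ and
$E\notin\eps\mathbb{Z}$, and set $\gamma u=(u(0),u(L))$,
$\gamma'u=(u'(0),-u'(L))$. We call $u\in\mathcal{H}$ a \emph{trial function}
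with amplitudes $a,b\in\hh_+^2$ and residual $f\in\mathcal{H}$ if its Fourier
components are in $H^2([0,L])$ and, componentwise,
\begin{equation}\label{eq:trial}
-u''+(V-D)u=f\,,\qquad\gamma'u+\I k\gamma u=2\I k^{1/2}a\,,
\end{equation}
with $b=k^{1/2}\gamma u-a$ in the open channels. For $f=0$ this is
(\ref{eq:floquet}, \ref{eq:amp}), and we speak of a solution.

Let $v$ be a solution with amplitudes $a',b'$, and $F$ a bounded real function
of $D$. We integrate by parts in each Fourier component. The closed channels
give no boundary terms, and the sum over components converges absolutely. The
result is
\begin{equation}\label{eq:green}
2\I\bigl(\langle b',Fb\rangle-\langle a',Fa\rangle\bigr)
=\langle v,[F,V]u\rangle-\langle v,Ff\rangle\,.
\end{equation}

\begin{lm}\label{lm:floquet}
\begin{enumerate}
\item[(i)] For a.e.\ $E$ either amplitude can be prescribed freely and
determines the solution. The operator $\mathcal{S}$ is unitary. If $\Phi b$ is
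the solution with outgoing amplitude $b$, then
\begin{equation}\label{eq:X}
X=\frac{1}{2\I}\Phi^*[\rho,V]\Phi\,,
\end{equation}
and every trial function satisfies
\begin{equation}\label{eq:res}
b-\mathcal{S}a=\frac{\I}{2}\Phi^*f\,.
\end{equation}
\item[(ii)] For an interval $J\subset[0,L]$ let
$\nu_J(E)=\|\one_J\Pi_0\Phi(E)\|_2^2$. Then
\begin{equation}\label{eq:pauli}
\|\one_J\Pi_m\Phi(E)\|_2^2=\nu_J(E+m\eps)\,,\qquad
\int_{\mathbb{R}}\frac{\nu_J(E)}{1+|E|}\,dE\le c|J|\,,
\end{equation}
where $c$ depends only on $n$ and on a bound for $\|V\|$.
\end{enumerate}
\end{lm}
\noindent
{\bf Proof.} i) Let $G_0$ be the operator on $\mathcal{H}$ with kernel
$(\I/2k)\ep{\I k|x-y|}$. It is compact, since the norms of its Fourier blocks
tend to zero. It is analytic in $\im E>0$ and continues analytically across
each interval of $\mathbb{R}\setminus\eps\mathbb{Z}$. By the analytic Fredholm
theorem $1+G_0V$ is invertible for a.e.\ real $E$, and then so is $1+G_0^*V$.
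The problems with prescribed $a$, resp.\ $b$, are equivalent to
\begin{align*}
(1+G_0V)u&=k^{-1/2}(\ep{\I kx}a_1+\ep{\I k(L-x)}a_2)\,,\\
(1+G_0^*V)u&=k^{-1/2}(\ep{-\I kx}b_1+\ep{-\I k(L-x)}b_2)=:\Phi_0b\,.
\end{align*}
So $\mathcal{S}$ is bijective. Eq.~(\ref{eq:green}) with $F=1$ shows that it is
isometric and gives (\ref{eq:res}). With $F=\rho$ it gives (\ref{eq:X}).

ii) Multiplication by $\ep{-\I ms}$ intertwines the problems at $E+m\eps$ and
at $E$, whence the first claim. Consider the self-adjoint operators
$K_0=-\partial_x^2-\I\eps\partial_s$ and $K=K_0+\one_{[0,L]}V$ on
$L^2(\mathbb{R},\hh)$. The compression of $(K-E-\I0)^{-1}$ to $\mathcal{H}$ is
$G=(1+G_0V)^{-1}G_0$. Comparing kernels gives $\Phi_0\Phi_0^*=4\im G_0$, and
hence
\begin{equation*}
\Phi\Phi^*=4(1+G_0^*V)^{-1}(\im G_0)(1+VG_0)^{-1}=4\im G\,.
\end{equation*}
Since $\pi^{-1}\im G$ is the density of the absolutely continuous part of the
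compressed spectral measure of $K$,
\begin{equation*}
\int\nu_J(E)(1+E^2)^{-1/2}dE\le
4\pi\Tr\bigl(\one_J\Pi_0(1+K^2)^{-1/2}\Pi_0\one_J\bigr)\,.
\end{equation*}
We have $1+K_0^2\le c(1+K^2)$. By operator monotonicity we may thus replace $K$
by $K_0$ at the cost of a constant. The trace then equals
$n|J|\int(1+p^4)^{-1/2}dp/2\pi$.
\hfill$\blacksquare$\\

We turn to the auxiliary pump. A pair $(U,\tilde D)$, consisting of a matrix
potential $U(x,s)$, not necessarily Hermitian, and of a real function
$\tilde D$ of $D$, is called \emph{admissible} if
\begin{equation*}
\|U-V\|\le\eta_0\,,\qquad\|\tilde D-\mu\|\le\eta_0\,.
\end{equation*}
Here $\eta_0<\min(1,\mu/2)$ is fixed by the next lemma. Set
$\tilde k=\tilde D^{1/2}$ and define $A$, from $H^1([0,L],\hh)$ to its
antidual, by
\begin{equation*}
\langle v,Au\rangle=\langle v',u'\rangle+\langle v,(U-\tilde D)u\rangle
-\I\langle\gamma v,\tilde k\gamma u\rangle\,.
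\end{equation*}
We write $\|\cdot\|_+$ for $H^1$ norms and $\|\cdot\|_-$ for their duals.

\begin{lm}\label{lm:inv}
If $\eta_0$ is small enough, then for all admissible pairs and all $L\ge1$ the
inverse $\tilde G=A^{-1}$ exists and
\begin{equation}\label{eq:inv}
\|\ep{\sigma x}\tilde Gf\|_+\le c\|\ep{\sigma x}f\|_-\,,\qquad
(\sigma=0,\pm\kappa)\,.
\end{equation}
Moreover $\|R_L(s)-R(s)\|+\|T_L'(s)\|\le c\,\ep{-\kappa L}$, uniformly in $s$.
\end{lm}
\noindent
{\bf Proof.} Passing from $(V,\mu)$ to another admissible pair changes $A$ by
an operator of norm $O(\eta_0)$ which commutes with $\ep{\sigma x}$. By a
Neumann series it suffices to treat $(V,\mu)$, and hence a fixed $s$. On the
whole line $(H(s)-\mu)^{-1}$ obeys (\ref{eq:inv}). Indeed, it does so in $L^2$
norms by (\ref{eq:CT}), and the resolvent identity with respect to
$-\partial_x^2+4\kappa_0^2$ supplies the derivatives.

Let $A_J$ be the operator on $J=[0,L]$ or $J=[0,\infty)$, with a boundary term
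at each finite endpoint, and let $A_Ju=f$. The imaginary part of
$\langle u,f\rangle$ yields
\begin{equation*}
\sqrt\mu\,|\gamma u|^2\le\|u\|_+\|f\|_-\,.
\end{equation*}
Extend $u$ to $\hat u\in H^1(\mathbb{R})$ by interpolating linearly to zero
over unit intervals. Then
\begin{equation}\label{eq:ext}
(H(s)-\mu)\hat u=f+f_1\,,\qquad\|f_1\|_-\le c|\gamma u|\,,
\end{equation}
with $f_1$ supported on these intervals. Hence
$\|u\|_+\le c\|f\|_-+c(\|u\|_+\|f\|_-)^{1/2}$, that is, $\|u\|_+\le c\|f\|_-$.
The same holds for $A_J^*$, which settles the case $\sigma=0$.

Given $f$ on $[0,L]$, let now $u=A_{[0,\infty)}^{-1}f$. By (\ref{eq:ext}) and
$|u(0)|\le c\|f\|_-\le c\|\ep{\kappa x}f\|_-$ we have
$\|\ep{\kappa x}u\|_+\le c\|\ep{\kappa x}f\|_-$. The restriction of $u$ to
$[0,L]$ satisfies $A_{[0,L]}u=f+z\delta_L$, where
$z=u'(L+)-\I\sqrt\mu\,u(L)$. As $u$ solves the homogeneous equation for $x>L$,
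\begin{equation*}
|z|\le c\|u\|_{H^1([L,L+1])}\le c\,\ep{-\kappa L}\|\ep{\kappa x}f\|_-\,.
\end{equation*}
The case $\sigma=0$ gives
$\|\ep{\kappa x}\tilde G(z\delta_L)\|_+\le c\,\ep{\kappa L}|z|$, and
(\ref{eq:inv}) follows for $\sigma=\kappa$. The case $\sigma=-\kappa$ is
symmetric.

Scattering solutions correspond to sources $f$ at an endpoint. For a source at
$0$, the bound on $z$ shows that $R_L$ is within $c\,\ep{-\kappa L}$ of the
reflection matrix of the half-line, which is therefore $R$. For a source at
$L$, (\ref{eq:inv}) with $\sigma=-\kappa$ bounds $T_L'$.
\hfill$\blacksquare$\\

Let $U$ be Hermitian and replace $V,D,k$ by $U,\tilde D,\tilde k$ in
(\ref{eq:trial}), all channels now being open. The resulting problem reads
$Au=f-2\I\gamma^*\tilde k^{1/2}a$ or, in terms of the outgoing amplitude,
\begin{equation}\label{eq:aux}
u=\tilde\Phi b+\tilde G^*f\,,\qquad
\tilde\Phi=2\I\tilde G^*\gamma^*\tilde k^{1/2}\,.
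\end{equation}
Eq.~(\ref{eq:green}) still holds. We obtain a unitary $\tilde{\mathcal{S}}$ on
$\hh^2$ and, with $\rho=\one(D<\mu)$ as before,
\begin{equation}\label{eq:Xt}
\tilde X:=\rho-\tilde{\mathcal{S}}\rho\tilde{\mathcal{S}}^*
=\frac{1}{2\I}\int_0^L\tilde\Phi(x)^*[\rho,U(x)]\tilde\Phi(x)\,dx\,.
\end{equation}
Here $\tilde\Phi(x):\hh^2\to\hh$ is $\tilde\Phi$ followed by evaluation at $x$.
By (\ref{eq:inv}),
\begin{equation}\label{eq:decay}
\|\tilde\Phi(x)P\|\le c\,\ep{-\kappa x}\,,\qquad
\|\tilde\Phi(x)P^\perp\|\le c\,\ep{-\kappa(L-x)}\,.
\end{equation}
For the pair $(V,\mu)$ the operator $\tilde{\mathcal{S}}$ is multiplication by
$S_L(s)$, with phases in the right lead referred to $x=L$. This convention
affects neither $R_L$ nor (\ref{eq:bpt}).

The operator $\tilde X$ of Lemma~\ref{mainlm} belongs to the following pair.
Given $0<\eta\le\eta_0$, set
\begin{equation*}
\chi=\one(|D-\mu|\le\eta)\,,\qquad\tilde D=\mu+(D-\mu)\chi\,.
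\end{equation*}
Let $\theta=\eta/(4r+4)$ in the $C^r$ case and $\theta=\eta/4$ in the analytic
one, and let $M=\lfloor\theta/\eps\rfloor$. We take for $U$ the de la
Vall\'ee Poussin mean of $V$ of degree at most $M$. It is the convolution in
$s$ with a real kernel of $L^1$ norm at most $3$ which reproduces trigonometric
polynomials of degree $\lfloor M/2\rfloor$. In particular
$\|\dot U\|\le3\|\dot V\|$. Set
\begin{equation*}
W=V-U\,,\qquad\delta=\|W\|+\eps\|\dot W\|\,.
\end{equation*}
By the approximation theorems of Jackson and Bernstein \cite{DL}, whose proofs
apply to Banach space valued functions, $\delta=O(\eps^r)$ in the $C^r$ case,
$\delta=o(\eps^r)$ if $r$ is an integer, and $\delta=O(\ep{-c/\eps})$ in the
analytic case. So the pair is admissible for small $\eps$.

\section{Proofs}\label{section:4}

\noindent
{\bf Proof of Theorem~\ref{thm:1}.} For $\eps$ bounded away from zero,
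(\ref{eq:main}) follows from the trivial bound $2n\mu/\eps$. For small $\eps$
it follows from Lemma~\ref{mainlm}(i, ii), because $\|X-\tilde X\|\le2$ implies
\begin{equation*}
\|PXP^\perp\|_2^2\le2\|P\tilde XP^\perp\|_2^2+4\|X-\tilde X\|_1\,.
\end{equation*}
By Lemma~\ref{mainlm}(ii, iii) with $r=1$,
$\limsup_{\eps\to0}|\langle Q\rangle_{L,\eps}-\langle Q_{BPT}\rangle_L|
\le c_L\eta$, and $\eta$ is arbitrarily small.
\hfill$\blacksquare$\\

We shall use the index $\ind(p,q)\in\mathbb{Z}$ of two orthogonal projections
with compact difference \cite{ASS}. It is additive, vanishes if $\|p-q\|<1$,
and equals $\Tr(p-q)$ if the difference is of trace class. By the
Gohberg--Krein index formula for Toeplitz operators \cite{BS},
$\ind(\rho,R\rho R^*)$ is the winding number of $\det R$ for any continuous
unitary $R(s)$. The sign can be checked on $R=\ep{\I s}$, which lowers $D$ by
$\eps$.\\

\noindent
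{\bf Proof of Lemma~\ref{mainlm}.}
i) A potential $B=\sum_jB_j\ep{\I js}$ satisfies, at each $x$,
\begin{equation}\label{eq:HS}
\|[\rho,B]\|_2^2=\sum_j|j|\tr(B_j^*B_j)\le n\|B\|\|\dot B\|\,.
\end{equation}
Consider the pairs on the segment from $(U,\tilde D)$ to $(V,\mu)$. All of them
are admissible, and (\ref{eq:Xt}--\ref{eq:HS}) give
\begin{equation}\label{eq:off}
\|\tilde X\|_2\le c\,,\qquad\|P\tilde XP^\perp\|_2\le cL\ep{-\kappa L}\,.
\end{equation}
Let $Y$ be the compression of the projection $\rho-\tilde X$ to
$\operatorname{ran}P\cong\hh$, and $\hat Y=\one(Y>1/2)$. Then $0\le Y\le1$ and
$Y-Y^2=P\tilde XP^\perp\tilde XP$, so that
\begin{equation}\label{eq:Y}
\|Y-\hat Y\|_1\le2\Tr(Y-Y^2)\le cL^2\ep{-2\kappa L}\,.
\end{equation}
For $L\ge L_0$, with $L_0$ independent of $\eps$ and $E$, the spectrum of $Y$
avoids $1/2$. Then $\hat Y$ is norm continuous along the segment, while
$\rho-\hat Y$ is compact. Hence $\ind(\rho,\hat Y)$ is constant. At $(V,\mu)$
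we have $Y=R_L\rho R_L^*+T_L'\rho T_L'^*$, and thus
$\|\hat Y-R\rho R^*\|<1$ by Lemma~\ref{lm:inv}, after increasing $L_0$. By
(\ref{eq:bgo}) the index is $C$. At $(U,\tilde D)$ the commutator
$[\rho,U(x)]$ has finite rank, bounded in $x$. So $\tilde X$ is of trace class
and
\begin{equation*}
\Tr(P\tilde X)=\Tr(\rho-Y)=C+\Tr(\hat Y-Y)\,.
\end{equation*}
The claim for $L\ge L_0$ follows from (\ref{eq:off}, \ref{eq:Y}); the factor
$L^2$ is absorbed by using Lemma~\ref{lm:inv} with a slightly larger $\kappa$.

Since $\rho-\tilde X$ is a projection,
$\tilde X^2=\rho\tilde X+\tilde X\rho-\tilde X$. Therefore
\begin{equation}\label{eq:quad}
\Tr(P\tilde X)=\Tr\bigl(P(2\rho-1)\tilde X^2\bigr)\,.
\end{equation}
This is bounded by (\ref{eq:off}), which covers $L<L_0$.\\

\noindent
ii) Let $\chi_0=\one(|D-\mu|\le\theta)$ and $\chi_1=\one(|D-\mu|>\eta-\theta)$.
As $U$ changes $D$ by at most $M\eps\le\theta$,
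\begin{equation}\label{eq:supp}
[\rho,U]=\chi_0[\rho,U]\chi_0\,,\qquad[U,\chi]=\chi_1[U,\chi]\,.
\end{equation}

We first show that $\tilde G$ hardly connects these two energy ranges, by means
of exponential weights in $D$ in the spirit of \cite{Ma}. For small $\eps$ the
pairs $(U(x,s+\I y),\tilde D)$ are admissible for $|y|\le y_0$, where $y_0$ is
a small constant in the analytic case and $y_0=(\log M)/2M$ otherwise. In the
latter case this follows from Bernstein's bound
$\|\dot U(\cdot+\I y)\|\le\ep{M|y|}\|\dot U\|$, which gives
$\|U(\cdot+\I y)-U\|\le3\|\dot V\|M^{-1/2}$. Real translations in $s$ commute
with $\tilde D$. So the inverse $\tilde G_\zeta$ belonging to $U(x,s+\zeta)$ is
analytic and bounded in $|\im\zeta|\le y_0$. The identity
\begin{equation*}
\Pi_m\tilde G_\zeta\Pi_{m'}=\ep{-\I(m-m')\zeta}\,\Pi_m\tilde G\Pi_{m'}
\end{equation*}
holds for real $\zeta$ and hence throughout. Thus
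$\ep{\pm y_0D/\eps}\tilde G\ep{\mp y_0D/\eps}$ is bounded by $c$, as a map
from $\|\cdot\|_-$ to $\|\cdot\|_+$. The two energy ranges are at least
$\eta/2$ apart, whence in the same norm
\begin{equation}\label{eq:tau}
\|\chi_0\tilde G^*\chi_1\|\le c\tau\,,\qquad\tau=\ep{-y_0\eta/2\eps}\,.
\end{equation}
In the $C^r$ case $\tau\le M^{-\eta/4\theta}\le c\,\eps^{r+1}$. So in all cases
$\delta+\tau\le c\,\eps\,\omega(\eps)$ with an $\omega$ of the stated kind.

Next let $\Lambda=1+|D-\mu|$. We claim that
\begin{equation}\label{eq:W}
\|[U,\chi]\Lambda^{1/2}\|\le c\,,\qquad
\|\chi W\Lambda^{1/2}\|\le2\delta\,,\qquad
\|\Lambda^{1/2}[\rho,W]\Lambda^{1/2}\|\le\delta\,.
\end{equation}
The first bound holds because $[U,\chi]$ vanishes on $|D-\mu|>\eta+\theta$.
The second follows from $\chi W(D-\mu)=\chi(D-\mu)W-\I\eps\chi\dot W$. For the
third let $Z=(1-\rho)W\rho$, so that $[\rho,W]=Z^*-Z$ and
$\Lambda Z+Z\Lambda=(1-\rho)(2W+\I\eps\dot W)\rho$. The bound is then Heinz's
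inequality, which is seen from the identity between matrix elements
\begin{equation*}
\Lambda^{1/2}Z\Lambda^{1/2}=\int_0^\infty\Lambda^{1/2}\ep{-t\Lambda}
(\Lambda Z+Z\Lambda)\ep{-t\Lambda}\Lambda^{1/2}\,dt
\end{equation*}
and from $\int_0^\infty\|\Lambda^{1/2}\ep{-t\Lambda}v\|^2dt=\|v\|^2/2$.

We can now compare the two pumps. Extend $\Phi$ by zero to $\hh^2$ and set
$\mathcal{N}(E)=\|\Lambda^{-1/2}\Phi\|_2^2+L/\eps$. Summing (\ref{eq:pauli})
over $m$ gives
\begin{equation}\label{eq:N}
\frac1\eps\int_0^\eps\mathcal{N}(E)\,dE\le\frac{cL}{\eps}\,.
\end{equation}
On the range of $\chi$ we have $\tilde D=D>0$. Hence $\chi\Phi b$ is a trial
function for the auxiliary pump, with outgoing amplitude $\chi b$ and residual
$(U\chi-\chi V)\Phi b$. By (\ref{eq:aux}),
\begin{equation*}
\chi_0(\Phi-\tilde\Phi)=-\chi_0\tilde\Phi(1-\chi)
+\chi_0\tilde G^*[U,\chi]\Phi-\chi_0\tilde G^*\chi W\Phi\,.
\end{equation*}
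The rank of $\chi_0$ on $\hh$ is at most $c/\eps$, and
$\|\chi_0\tilde\Phi(x)(1-\chi)\|\le c\tau$ by (\ref{eq:tau}). So the first term
has Hilbert--Schmidt norm at most $c\tau(L/\eps)^{1/2}$. The other two are
estimated by (\ref{eq:supp}--\ref{eq:W}). Using also (\ref{eq:decay}), we get
\begin{equation*}
\|\chi_0(\Phi-\tilde\Phi)\|_2\le c(\delta+\tau)\mathcal{N}^{1/2}\,,\qquad
\|\chi_0\Phi\|_2+\|\chi_0\tilde\Phi\|_2\le c\,\mathcal{N}^{1/2}\,.
\end{equation*}
Finally, by (\ref{eq:X}, \ref{eq:Xt}),
\begin{equation*}
2\I(X-\tilde X)=\Phi^*[\rho,W]\Phi+(\Phi-\tilde\Phi)^*[\rho,U]\Phi
+\tilde\Phi^*[\rho,U](\Phi-\tilde\Phi)\,.
\end{equation*}
With (\ref{eq:supp}, \ref{eq:W}) this gives
$\|X-\tilde X\|_1\le c(\delta+\tau)\mathcal{N}$, and (\ref{eq:N}) concludes the
proof.\\

\noindent
iii) Let $X_0=\rho-S_L\rho S_L^*$ be the operator (\ref{eq:Xt}) for the pair
$(V,\mu)$. By the resolvent identity and (\ref{eq:HS}),
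\begin{equation*}
\|\tilde X-X_0\|_2\le c_L\bigl(\eta+\|W\|+(\|W\|\|\dot W\|)^{1/2}\bigr)
=c_L\eta+o(1)\,.
\end{equation*}
In view of (\ref{eq:off}, \ref{eq:quad}) it remains to compute. From
$X_0^2=[\rho,S_L][\rho,S_L]^*$ and the Fourier series
$S_L=\sum_j\hat S_j\ep{\I js}$ we find
\begin{align*}
\Tr\bigl(P(2\rho-1)X_0^2\bigr)
&=\|P\rho S_L(1-\rho)\|_2^2-\|P(1-\rho)S_L\rho\|_2^2\\
&=\sum_jj\tr(P\hat S_j\hat S_j^*)=\langle Q_{BPT}\rangle_L\,.
\end{align*}
\rightline{$\blacksquare$}

We now prepare the proof of Theorem~\ref{thm:2}(i, ii). The examples work like
photocells. A weak harmonic of the drive lifts particles across the gap inside
a long cavity, and a wall on its right lets only the lifted ones pass. It
suffices to treat $n=1$, since further decoupled channels with a large constant
potential contribute neither to the charge nor to $C$. By scaling we may take
$\mu=2$.

A \emph{block} is a bounded, real, static potential on a finite interval. Its
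transfer matrix $M(E)\in\SL_2(\mathbb{R})$ maps the Cauchy data
$(\varphi,\varphi')$ of a solution at the left end to those at the right end.
Let $p$ be a large integer. By Lemma~\ref{lm:blocks} in the Appendix there are
three blocks with
$M(-1)=M(2)=M(5)=\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$ and
\begin{center}
\begin{tabular}{lll}
\emph{filter}:&$M(1)=1$,&$M(3)=\operatorname{diag}(2,1/2)$;\\
\emph{mirror}:&$M(1)=\operatorname{diag}(2,1/2)$,&$M(3+z)=M(1+z)+O(z^p)$;\\
\emph{cell}:&$M(1)=$ rotation by $\pi/3$,&$M(3+z)=M(1+z)+O(z^p)$.
\end{tabular}
\end{center}
A fourth block, the \emph{wall}, is the constant $5/2$ on a unit interval. All
four matrices $M(2)$ have positive entries, so their products are uniformly
hyperbolic. Hence, if $H_0$ is the Hamiltonian of any doubly infinite
concatenation of these blocks, $\|(H_0-2)^{-1}\|$ is bounded independently of
their order. After a small time-dependent perturbation (\ref{eq:gap}) still
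holds, and $C=0$ by homotopy.

We fill $x<0$ with walls and build the potential on $x>0$ in stages. Suppose it
has been defined on $[0,\ell]$, where it is a trigonometric polynomial in $s$.
Choose a large integer $m$ and set $\eps=2/m$ and $t=\eps^\beta$. We append,
from left to right,
\begin{center}
$\lceil\log(1/\eps)\rceil$ filters,\quad $h$ mirrors,\quad $N$ cells,\quad
$h$ mirrors,\quad $N$ walls,
\end{center}
and call the new endpoint $L$. The cells form the \emph{cavity}. There we add
the drive
\begin{equation*}
2\alpha\,w(x)\cos ms\,,\qquad w=\sum_{j=1}^N\xi_j\one_{I_j}\,,\quad
\xi_j=\pm1\,,
\end{equation*}
where $I_j$ is the initial piece, of a small fixed length $x_0$, of the $j$-th
cell. Set $g=2^h$. The parameters will satisfy $h=O(\log(1/\eps))$ and
$Nt\to\infty$. Asymptotic statements refer to $m\to\infty$ with the potential on
$[0,\ell]$ held fixed, and constants may depend on the latter. For large $m$ we
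have $L\asymp N$, with constants depending only on the blocks.

For $E\in[1,1+t]$ we use three solutions of the static equation on $[\ell,L]$.
\begin{itemize}
\item $\varphi_-$ has energy $E$, is real, decays exponentially through the
walls, and has Cauchy data of norm $1$ at their left end.
\item $\varphi_+$ has energy $E+2$, is real, follows the expanding eigenvector
through the filters, and has Cauchy data of norm $1$ at their right end. Its
data at $\ell$ are thus $o(1)$.
\item $\psi_+$ has energy $E+2$ and is outgoing at $L$: $\psi_+(L)=1$,
$\psi_+'(L)=\I\sqrt{E+2}$.
\end{itemize}
The transfer matrix across all the filters is bounded at energy $E$, and that
across the walls is bounded at $E+2$. Suppose that the transfer matrix across
mirrors and cavity together is bounded at both energies. Then the data of
$\varphi_-$ at $\ell$ are $O(1)$, and those of $\varphi_+$ at $L$ have norm
$\asymp1$. As $\varphi_+$ is real, the Wronskian
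$\mathcal{W}=\varphi_+\psi_+'-\varphi_+'\psi_+$ then satisfies
$|\mathcal{W}|\asymp1$.

\begin{lm}\label{lm:crit}
Suppose that for $E$ in a measurable set $\mathcal{E}\subset[1,1+t]$ there are
$u_0,u_1\in H^2([\ell,L])$ with the following properties, uniformly in $E$.
\begin{enumerate}
\item[(a)] $(H_0-E-2)u_1+\alpha wu_0=0$, while $(H_0-E)u_0+\alpha wu_1$
vanishes outside the cavity and is $O(\sigma)$ inside. In the cavity
$u_0,u_1=O(g)$.
\item[(b)] The Cauchy data of $u_0$ are $O(1)$ at $\ell$ and $o(t)$ at $L$.
Those of $u_1$ are $o(t)$ at $\ell$, and $u_1=t'\psi_+$ near $L$ with
$|t'|\asymp t$.
\item[(c)] $(\sigma^2+\alpha^4g^2)N^2+\alpha^2g^2=o(t^2|\mathcal{E}|)$, and
$t^2|\mathcal{E}|\ge\eps^q$ for some fixed integer $q$.
\end{enumerate}
Then $\langle Q\rangle_{L,\eps}\ge c\,t^2|\mathcal{E}|/\eps$ for large $m$.
\end{lm}
\noindent
{\bf Proof.} We construct a trial function. Let $H_c$ be the periodic operator
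made of cells. The energies $-1$ and $5$ lie in its resolvent set. With a
smooth cutoff $\zeta$, equal to $1$ in the cavity and to $0$ at distance $1$
from it, set
\begin{equation*}
u_{-1}=-\alpha\zeta(H_c-E+2)^{-1}wu_0\,,\qquad
u_2=-\alpha\zeta(H_c-E-4)^{-1}wu_1\,.
\end{equation*}
These functions and their derivatives are $O(\alpha g)$, by the decay of the
Green function. On $[\ell,L]$ let $u=\sum_{l=-1}^2u_l\ep{-\I lms}$. Its
residual has the harmonics
\begin{equation*}
(H_0-E-2l)u_l+\alpha w(u_{l-1}+u_{l+1})\,,\qquad(-2\le l\le3)\,,
\end{equation*}
with $u_l=0$ for the remaining indices. They are $O(\sigma+\alpha^2g)$ in the
cavity, $O(\alpha g)$ on the two adjacent unit intervals, and zero elsewhere.

On $[0,\ell]$ we continue the term with $l=0,1$ as
$\ep{-\I lms}\sum_{j=0}^q\eps^jv_j(x,s)$, where
\begin{equation*}
(H(s)-E-2l)v_j=\I\dot v_{j-1}\,,\qquad v_{-1}=0\,.
\end{equation*}
At $\ell$ we give $v_0$ the Cauchy data of $u_l$, and the other $v_j$ zero
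data. The $v_j$ are smooth in $s$, with all norms bounded by a constant times
these data. We discard their Fourier modes of order exceeding $1/2\eps$, which
does not affect the data at $\ell$. The residual on $[0,\ell]$ is then
$O(\eps^{q+1})$ and involves $O(1/\eps)$ modes, all of bounded energy. At $x=0$
only open channels occur, and those coming from $u_0$ have energies below
$\mu$.

So $u$ is a trial function. By (b) its incoming amplitude satisfies
$\|a\|\le c$ and $\|a-P\rho a\|=o(t)$, while $\|P^\perp\Pi_mb\|\asymp t$.
Eq.~(\ref{eq:res}) implies
\begin{equation*}
t^2\le c\bigl(\|\Pi_m\mathcal{T}\rho\|_2^2+\|\Phi^*f\|^2\bigr)\,.
\end{equation*}
If a part $f_J$ of the residual is supported in $J$, then
$\|\Phi^*f_J\|^2\le\|f_J\|^2\sum_j\nu_J(E+j\eps)$, the sum running over the
modes which occur. By (\ref{eq:pauli}) and (c),
\begin{equation*}
\int_{\mathcal{E}}\|\Phi^*f\|^2dE\le
c\bigl((\sigma^2+\alpha^4g^2)N^2+\alpha^2g^2+\eps^{2q+1}\bigr)
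=o(t^2|\mathcal{E}|)\,.
\end{equation*}
By covariance under $E\mapsto E+\eps$ we conclude that
\begin{equation*}
\int_0^\eps\|\mathcal{T}\rho\|_2^2\,dE
=\int_{\mathbb{R}}\|\Pi_m\mathcal{T}\rho\|_2^2\,dE\ge c\,t^2|\mathcal{E}|\,.
\end{equation*}

For the reverse current let $0<E<2$. Take the static solution with unit
incoming amplitude from the right which decays into the walls, and cut it off
in the leftmost of them. This trial function has $Pb=0$ and a residual
$O(\ep{-N/2})$ on a unit interval. By (\ref{eq:res}, \ref{eq:pauli}),
\begin{equation*}
\int_0^\eps\|\mathcal{T}'\rho\|_2^2\,dE
=\int_0^2\|\mathcal{T}'\Pi_0\|_2^2\,dE\le c\,\ep{-N}=o(\eps^q)\,.
\end{equation*}
The claim follows from (\ref{eq:Q}).
\hfill$\blacksquare$\\

\noindent
{\bf Proof of Theorem~\ref{thm:2}.}
i) We may assume $\beta<\lambda$, and it is enough to prove the bound with
$4\beta$ in place of $\beta$. Take all $\xi_j=1$ and
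\begin{equation*}
\alpha=\eps^{r+\beta}\,,\qquad N=\lceil\eps^{-\lambda}\rceil\,,\qquad
g^2\asymp\eps^{\lambda-r}\,,\qquad p>r/\beta\,.
\end{equation*}
Then $\alpha Ng^2\asymp t$ and $Nt^p=o(g^{-2})$.

At energy $E\in[1,1+t]$ the mirror has unit eigenvectors $e_u=(1,0)+O(t)$ and
$e_s=(0,1)+O(t)$. Since $ht\to0$, a row of $h$ mirrors multiplies them by
factors $\asymp g$, resp.\ $\asymp g^{-1}$. The transfer matrix $M_c$ of the
cell is smoothly conjugate to a rotation by an angle $\vartheta(E)$, and
$\vartheta'(1)\ne0$ because the discriminant of a periodic Schr\"odinger
operator has no critical point inside a band. Therefore
\begin{equation*}
|\det(M_c^Ne_u,e_s)|\asymp|\sin(N\vartheta(E)+\vartheta_0(E))|
\end{equation*}
with a smooth $\vartheta_0$ independent of $N$. Let $\mathcal{E}$ be the set of
resonant energies, where the l.h.s.\ is at most $g^{-2}$. As $Nt\to\infty$,
$|\mathcal{E}|\asymp tg^{-2}$.

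For $E\in\mathcal{E}$ the matrix of $M_c^N$ in the basis $e_u,e_s$ is bounded,
with upper left entry $O(g^{-2})$. Hence the transfer matrix across mirrors and
cavity is bounded. The same holds at $E+2$, where $e_u$, $e_s$ and the powers
$M_c^j$, ($j\le N$), change only by $O(Nt^p)$.

In particular $\varphi_\pm$ have bounded data to the left of the first mirror.
At the left end of the $j$-th cell their data are therefore
\begin{equation*}
g\bigl(c_\pm M_c^{j-1}e_u+O(g^{-2})\bigr)
\end{equation*}
with bounded real $c_\pm$. We have $|c_+|\asymp1$, because the expanding
eigenvector of the filter is close to $e_u$. Also $|c_-|\asymp1$: the decaying
direction $(1,-\sqrt{5/2-E})$ of the wall is transversal to $e_u$, so that
$\varphi_-$ has data of size $g$ in the cavity. The first component of
$M_c^{j-1}e_u$ is bounded away from zero for at least two out of any three
consecutive $j$. For small $x_0$ it follows that
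\begin{equation*}
\Bigl|\int w\varphi_+\varphi_-\,dx\Bigr|\asymp Ng^2\,.
\end{equation*}

Now set $u_0=\varphi_-$ and
\begin{equation*}
u_1(x)=\frac{\alpha}{\mathcal{W}}\int\varphi_+(\min(x,y))\,
\psi_+(\max(x,y))\,w(y)\varphi_-(y)\,dy\,.
\end{equation*}
In the cavity $\varphi_\pm,\psi_+=O(g)$, and so $u_1=O(tg)$. To its left
$u_1=O(t)\varphi_+$, and to its right $u_1=t'\psi_+$ with $|t'|\asymp t$. Thus
(a, b) of Lemma~\ref{lm:crit} hold with $\sigma=\alpha tg$. The l.h.s.\ in (c)
is $O(t^2g^{-2}(t^2+N^{-2}))=o(t^3g^{-2})$, as required. Hence
\begin{equation*}
\langle Q\rangle_{L,\eps}\ge c\,t^3g^{-2}/\eps\ge L\eps^{r-1+4\beta}
\end{equation*}
for large $m$. We fix such an $m$ and pass to the next stage, which does not
alter the potential on $[0,L]$. The drive added has $C^r$ norm
$O(\alpha m^r)=O(\eps^\beta)$. If the successive $m$ grow fast enough, these
norms have a small sum, and the resulting potential has all the stated
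properties.\\

\noindent
ii) We use no mirrors, so that $g=1$, and take $\beta=1/4$, $\alpha=\ep{-m}$
and $N=\lceil t^2\alpha^{-2}\rceil$. For all $E\in[1,1+t]$ the data of
$\varphi_\pm$ and $\psi_+$ have norm $\asymp1$ throughout the cavity. Let
$\psi_-$ be a second such solution of energy $E$, having Wronskian $1$ with
$\varphi_-$. We solve the system in (a) exactly, with $\sigma=0$, by variation
of constants:
\begin{equation*}
u_0=y_1\varphi_-+y_2\psi_-\,,\qquad u_1=y_3\varphi_++y_4\psi_+\,.
\end{equation*}
Number the cells from the right. Crossing the $j$-th of them leftwards
multiplies the vector $y$ by $1+\alpha\xi_jB_j+O(\alpha^2)$. The matrices $B_j$
are bounded and independent of the signs, and
$|(B_j)_{41}|\asymp|\int_{I_j}\varphi_+\varphi_-\,dx|$. Among any three
consecutive cells there is one at whose left end both $\varphi_+$ and
$\varphi_-$ are bounded away from zero. So $\sum_j|(B_j)_{41}|^2\asymp N$ for
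small $x_0$.

Let $Y_j$ be the product of the first $j$ factors, and let the $\xi_j$ be
independent symmetric signs. The mean of $\|Y_j\|_2^2$ grows at most by a
factor $1+c\alpha^2$ in each step, and is thus bounded. Moreover $Y_j-1$ equals
the martingale $\alpha\sum_{i\le j}\xi_iB_iY_{i-1}$, up to
$O(\alpha^2)\sum_{i\le j}\|Y_{i-1}\|$. Doob's inequality and the orthogonality
of martingale increments give
\begin{equation*}
\mathbb{E}\max_{j\le N}\|Y_j-1\|^2\le c\,t^2\,,\qquad
\mathbb{E}\Bigl\|Y_N-1-\alpha\sum_j\xi_jB_j\Bigr\|^2\le c\,t^4\,.
\end{equation*}
By the Paley--Zygmund inequality, $|\alpha\sum_j\xi_j(B_j)_{41}|\ge ct$ with
probability bounded below. Hence there are constants $c_1,c_2>0$ such that
\begin{equation*}
\max_{j\le N}\|Y_j-1\|\le c_1t\,,\qquad|(Y_N)_{41}|\ge c_2t
\end{equation*}
with probability bounded below, uniformly in $E$ and large $m$. By Fubini's
theorem there is a choice of signs for which this holds on a set $\mathcal{E}$
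with $|\mathcal{E}|\asymp t$.

For $E\in\mathcal{E}$ start to the right of the cavity from $y=(1,0,0,t')$,
with $t'=-(Y_N)_{41}/(Y_N)_{44}$. Then $|t'|\asymp t$, and $y$ stays bounded.
To the left of the cavity $y_4=0$ and $y_3=O(t)$. So (a, b) hold, and the
l.h.s.\ in (c) is $O(t^4+\alpha^2)=o(t^3)$. Lemma~\ref{lm:crit} yields
$\langle Q\rangle_{L,\eps}\ge c\,\eps^{-1/4}$, which is as large as we please,
while $L\le\ep{4/\eps}$. We proceed in stages as before. The sum of the drives
is analytic in $|\im s|<1$.\\

\noindent
iii) Let $n=1$ and $V=\mu+\kappa_0^2+v_1(x)\cos s+v_2(x)\sin s$, with $v_1,v_2$
small and supported in $[0,1]$. Then $H(s)>\mu$, $C=0$, and (\ref{eq:CT})
holds. Let $\psi$ be the solution of energy $\mu$ equal to $\ep{-\kappa_0x}$
for $x\ge1$, and let $z(s)=\psi'(0)+\I\sqrt\mu\,\psi(0)$. Matching at $x=0$ and
$x=L$ gives $R_L\to-\bar z/z$ and $\ep{\kappa_0L}T_L\to c_0/z$ in $C^1(S^1)$,
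with a constant $c_0\neq0$. Since $T_L'=T_L$, $|R_L|^2+|T_L|^2=1$ and $R_L$
does not wind,
\begin{equation*}
\ep{2\kappa_0L}\langle Q_{BPT}\rangle_L
=\frac{\ep{2\kappa_0L}}{2\pi}\oint|T_L|^2\,d\arg\frac{T_L}{R_L}
\;\longrightarrow\;\frac{|c_0|^2}{2\pi}\oint\frac{d\arg z}{|z|^2}\,.
\end{equation*}
The map from the potential on $[0,1]$ to $z\in\mathbb{C}$ is a submersion,
because the products of $\psi$ with two independent solutions are linearly
independent. We may thus choose $v_1,v_2$ so that $z$ runs through a small
simple loop away from $0$. The last integral is then non-zero by Stokes'
theorem.
\hfill$\blacksquare$

\appendix

\section{Prescribed transfer matrices}

\begin{lm}\label{lm:blocks}
Let $p\ge1$, let $\mathcal{Z}$ be a finite set of integers containing $1$ and
$3$, and let $A_j\in\SL_2(\mathbb{R})$, ($j\in\mathcal{Z}$). There is a block
with $M(j)=A_j$ for all $j\in\mathcal{Z}$. If $A_1=A_3$, it can be chosen so
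that also $M(3+z)=M(1+z)+O(z^p)$.
\end{lm}

The proof uses the saturation method of geometric control theory, and the
accessibility theorem: if a family of elements generates the Lie algebra of a
Lie group, then the semigroup generated by their exponentials at positive times
has interior points arbitrarily close to the identity. See \cite{J}, Chapter~3,
for both.\\

\noindent
{\bf Proof.} Let $\mathcal{A}=\mathbb{R}[E]/\prod_{j\in\mathcal{Z}}(E-j)^p$ be
the algebra of Taylor polynomials of order $p-1$ at the points of
$\mathcal{Z}$. Transfer matrices define elements of the Lie group
$\SL_2(\mathcal{A})$. Set
\begin{equation*}
\mathsf{e}=\begin{pmatrix}0&1\\0&0\end{pmatrix}\,,\qquad
\mathsf{f}=\begin{pmatrix}0&0\\1&0\end{pmatrix}\,,\qquad
\mathsf{h}=[\mathsf{e},\mathsf{f}]\,,\qquad\mathsf{j}=\mathsf{e}-\mathsf{f}\,.
\end{equation*}
Piecewise constant blocks yield the semigroup $\Sigma$ generated by
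$\exp(tZ_v)$, where $t>0$, $v\in\mathbb{R}$ and
$Z_v=\mathsf{e}+(v-E)\mathsf{f}$.

The Lie algebra generated by the $Z_v$ contains $\mathsf{f}$,
$[Z_0,\mathsf{f}]=\mathsf{h}$ and $[\mathsf{h},Z_0]=2\mathsf{e}+2E\mathsf{f}$.
It thus contains $\sll_2(\mathbb{R})$ and $E\mathsf{f}$, and is all of
$\sll_2(\mathcal{A})$. It follows that every interior point $F$ of the closure
$\overline\Sigma$ belongs to $\Sigma$. Indeed, by accessibility there is a
non-empty open set $\mathcal{O}\subset\Sigma$ with
$\mathcal{O}^{-1}F\subset\overline\Sigma$. The open set $\mathcal{O}^{-1}F$
then meets $\Sigma$, whence $F\in\Sigma$.

The set $\mathfrak{w}$ of those $Z$ for which $\exp(tZ)\in\overline\Sigma$ for
all $t\ge0$ is a closed convex cone, by the Lie product formula. It is
invariant under conjugation with $\exp Z$ if $\pm Z\in\mathfrak{w}$. We find
successively:
\begin{itemize}
\item $\pm\mathsf{f}\in\mathfrak{w}$, from $Z_v/|v|$ as $v\to\pm\infty$;
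\item $\pm\mathsf{h}\in\mathfrak{w}$, from
$\ep{t\mathsf{f}}Z_0\ep{-t\mathsf{f}}+t^2\mathsf{f}=Z_0-t\mathsf{h}$;
\item $\mathsf{e},-E\mathsf{f}\in\mathfrak{w}$, from
$\ep{t\mathsf{h}}Z_0\ep{-t\mathsf{h}}=\ep{2t}\mathsf{e}-\ep{-2t}E\mathsf{f}$;
\item $\pm\mathsf{j}\in\mathfrak{w}$, since $\mathsf{j}$ generates a periodic
group. Hence $\SL_2(\mathbb{R})\subset\overline\Sigma$;
\item $E\mathsf{e}\in\mathfrak{w}$, by conjugating $-E\mathsf{f}$ with a
quarter turn. Hence $E\mathsf{j}\in\mathfrak{w}$.
\end{itemize}

Call a \emph{word} a finite product $F$ of constant matrices in
$\SL_2(\mathbb{R})$ and of factors $\ep{2\pi E\mathsf{j}}$. Words lie in
$\overline\Sigma$ and have period $1$ in $E$. Let
$\mathcal{V}(F)\subset\sll_2(\mathcal{A})$ be the real span of the spaces
$F_2^{-1}\sll_2(\mathbb{R})F_2$, taken over all splittings $F=F_1F_2$. A
splitting may fall between two factors or inside one, as in
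$\ep{(2\pi-t)E\mathsf{j}}\ep{tE\mathsf{j}}$ with $0\le t\le2\pi$. We have
\begin{equation*}
\mathcal{V}(F'F)=\mathcal{V}(F)+F^{-1}\mathcal{V}(F')F\,.
\end{equation*}
Choose $F$ with $\dim\mathcal{V}(F)$ maximal. Then $F\mathcal{V}(F)F^{-1}$
contains $\mathcal{V}(F')$ for every word $F'$. Taking
$F'=\ep{2\pi E\mathsf{j}}B$ with $B\in\SL_2(\mathbb{R})$ and differentiating
in $t$, we see that it contains $E^lB^{-1}((\operatorname{ad}\mathsf{j})^lZ)B$
for all $l\ge0$ and $Z\in\sll_2(\mathbb{R})$. These elements span
$\sll_2(\mathcal{A})$, as the adjoint representation of $\SL_2(\mathbb{R})$ is
irreducible. So $\mathcal{V}(F)=\sll_2(\mathcal{A})$. Inserting constant
matrices close to $1$ at finitely many splittings then defines a map into
$\overline\Sigma$ with surjective differential. Thus $F$ is an interior point of
$\overline\Sigma$. So is $F(0)^{-1}F$, and we may assume that $F=1$ at all
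integers.

Consequently $F\Gamma\in\Sigma$ whenever the Taylor polynomial of
$\Gamma\in\SL_2(\mathcal{A})$ at each $j\in\mathcal{Z}$ is a constant matrix
$\Gamma_j$ close enough to $1$. This element takes the value $\Gamma_j$ at $j$.
By periodicity its Taylor polynomials at $1$ and $3$ agree if
$\Gamma_1=\Gamma_3$. Now write the $A_j$ as products of equally many matrices
close to $1$, using the same factors for $A_1$ and $A_3$ if they coincide. The
product of the corresponding elements $F\Gamma$ is the required one.
\hfill$\blacksquare$

\end{document}
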